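\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage[authoryear,round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Supp}{\mathit{Supp}}
\newcommand{\runin}[1]{\medskip\noindent\textit{#1}\par\nopagebreak\noindent\ignorespaces}

\begin{document}

\title{False Narratives and Political Mobilization:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz, Galperti and Spiegler (2022) study political platforms that use causal
narratives to mobilize social groups. Their main result says that there is a
unique essential equilibrium, whose false narratives either ignore all
political causes or credit good outcomes to keeping certain groups out of
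power. I give a short, self-contained proof. One identity determines the
coalition that goes with a prevailing narrative, and replaces the original
case analysis. One recursion gives the equilibrium, its uniqueness, and the
bound on the frequency of the good policy. The same recursion produces the
full-support approximations that the definition of equilibrium requires, which
the original argument does not construct.
\end{abstract}

\section{Introduction}

A coalition that promotes an ineffective policy can still point to good times
in the past. It only needs to find something it has in common with the
governments that produced them, such as the absence of a particular group, and
to present that feature as the cause. The tactic wears out with use, because
each term the coalition spends in office adds a bad outcome to the record it
cites.

\citet{EGS2022}, henceforth EGS, turn this feedback into an equilibrium model.
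Their main result (Proposition 2 in their paper) establishes existence and
uniqueness of an \textit{essential equilibrium} and describes the platforms
that prevail in it. Its proof consists of seven steps, three corollaries and an
algorithm that sorts narratives into layers. This paper proves the result,
under the same assumptions, in three steps that use no outside theorem.

The argument rests on three observations. First, a narrative determines its
coalition. On the groups that the narrative mentions, the coalition must
\textit{imitate} the one that implements the good policy, or it has no
successes to cite. On all other groups, it must be \textit{as large as
possible}, since recruiting them does not affect beliefs. Together, these
requirements give one formula for the coalition, whatever the type of
narrative.

Second, the formula lets us \textit{relabel} the narratives of any equilibrium,
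without changing payoffs, so that its frequencies solve a triangular system.
The system has one solution, and an essential equilibrium is left unchanged by
the relabeling. This gives uniqueness, and the properties of the equilibrium
can be read off the solution.

Finally, the triangular system is just as easy to solve when arbitrary
\textit{background data} are added to the historical record. Taking trembles as
the background gives existence. The first two steps of the proof cover the
ground of the whole argument in EGS. The third deals with trembles and checks
that the solution is essential, and it has no counterpart there.

\section{A Model}

The model is that of Sections 2 and 4 in EGS.

\runin{Policies and social groups}
There are two policies, $a\in\{\ell,h\}$, and an outcome $y\in\{0,1\}$. The
good outcome $y=1$ has probability $q\in(0,1]$ under $h$ and probability zero
under $\ell$. Each group $i\in N=\{1,\dots,n\}$ has a \textit{mobilization
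potential} $f_i(a)\geq0$ for each policy, which is positive for at least one of
them. Write
\[
N^a=\{i\in N\mid f_i(a)>0\},\qquad F(a,C)=\sum_{i\in C}f_i(a).
\]
Society splits into a left, a center and a right, all assumed non-empty:
\[
L=N\setminus N^\ell,\qquad M=N^h\cap N^\ell,\qquad R=N\setminus N^h.
\]

\runin{Narratives and platforms}
Fix a family $\mathcal{S}$ of subsets of $N$ that includes $\varnothing$, $L$,
$M$ and $R$, and each of whose members is contained in $L$, in $M$ or in $R$. A
\textit{narrative} is a set $S\subseteq\{0\}\cup N$ with
$S\setminus\{0\}\in\mathcal{S}$. It lists the alleged causes of the outcome,
where $0$ stands for the policy. The narrative $\{0\}$ is called \textit{true},
and $\varnothing$ is called \textit{denialist}.

A \textit{platform} is a triple $(a,C,S)$ of a policy, a non-empty coalition
$C\subseteq N^a$ and a narrative. Let $x_0(a,C)=a$. For $i\in N$, let
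$x_i(a,C)$ be $1$ if $i\in C$ and $0$ otherwise. Write $x_S=(x_i)_{i\in S}$.
The \textit{event} of a platform $(a,C,S)$ is the set of platforms $(a',C',S')$
with $x_S(a',C')=x_S(a,C)$. These are the precedents that its narrative treats
as relevant.

\runin{Mobilization}
Given a distribution $\sigma$ over platforms, a platform's \textit{payoff} is
the probability of $y=1$ conditional on its event, multiplied by the potential
of its coalition:
\begin{equation}
U_\sigma(a,C,S)=q\cdot\sigma\big(h\mid x_S=x_S(a,C)\big)\cdot F(a,C).
\label{payoff}
\end{equation}
Here $h$ also denotes the set of platforms whose policy is $h$. The payoff is
defined, and continuous in $\sigma$, wherever the event has positive
probability. In particular, it is defined for every platform in the support
$\Supp(\sigma)$.

\runin{Equilibrium}
Equilibrium is defined through distributions under which every payoff is
defined.

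\begin{definition}[Equilibrium]
An $\varepsilon$-equilibrium is a full-support distribution $\sigma$ such that
every platform with probability above $\varepsilon$ maximizes $U_\sigma$. An
equilibrium is a limit of $\varepsilon$-equilibria as
$\varepsilon\rightarrow0$.
\end{definition}

\section{A Three-Group Society}\label{sec:example}

A small example shows how the construction works. Let $L=\{1\}$, $M=\{2\}$,
$R=\{3\}$ and $q=1$, with $f_1(h)=f_2(h)=\frac12$, $f_2(\ell)=2$ and
$f_3(\ell)=3$.

Place one unit of mass on $(h,\{1,2\},\{0\})$, which always pays $1$. If
$(\ell,\{2\},\{3\})$ receives mass $w$, it pays $2/(1+w)$, which equals $1$ at
$w=1$. If the denialist platform $(\ell,\{2,3\},\varnothing)$ then receives
mass $w'$, it pays $5/(2+w')$, which equals $1$ at $w'=3$. The last platform
has group $3$ in power, so its mass does not disturb the previous calculation.
Normalizing gives the frequencies $(\frac15,\frac15,\frac35)$.

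\runin{The role of trembles}
Equalizing these payoffs does not yet show that we have an equilibrium.
Consider an $\varepsilon$-equilibrium close to this distribution, with
$\varepsilon$ small. All three platforms are maximizers, so $h$ has probability
exactly $\frac15$. Let $p$ be the probability of $h$ in the rare event that
group $2$ is out of power. If $p>\frac13$, then $(\ell,\{3\},\{2\})$ pays more
than $1$. If $p<\frac15$, then $(\ell,\{2,3\},\{2\})$ does. Uniform trembles
give $p=\frac12$ and therefore fail. The remedy is to make the center's power
status uninformative about the policy, which here means $p=\frac15$.

\section{Fragmented Societies}

Return to the general model. Different narratives can generate the same belief,
and EGS break such ties in favor of the true narrative and of shorter
narratives.

\begin{definition}[Essential Equilibrium]\label{def:essential}
An equilibrium $\sigma$ is essential if every $(a,C,S)\in\Supp(\sigma)$ meets
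two conditions:
\begin{itemize}
\item[$(i)$] If $S\neq\{0\}$, then $U_\sigma(a,C,\{0\})<U_\sigma(a,C,S)$.
\item[$(ii)$] If $S\subseteq N$, then $U_\sigma(a,C,S')<U_\sigma(a,C,S)$ for
every narrative $S'\subsetneq S$.\footnote{Thus $S'$ ranges over $\mathcal{S}$.
EGS leave this implicit, but their result requires it. If group $3$ in
Section~\ref{sec:example} is split into two groups that $\mathcal{S}$ does not
separate, then naming one of them gives the same belief as naming both.}
\end{itemize}
\end{definition}

\begin{proposition}[EGS, Proposition 2]\label{main}
There is exactly one essential equilibrium $\sigma^\ast$. Moreover:
\begin{itemize}
\item[$(i)$] The only platform in its support with policy $h$ is
$(h,N^h,\{0\})$.
\item[$(ii)$] If $F(h,N)\geq F(\ell,N)$, then $\sigma^\ast(h)=1$. Otherwise,
\[
0<\sigma^\ast(h)\leq\frac{F(h,N)}{F(\ell,N)}.
\]
\item[$(iii)$] If $(\ell,C,S)$ is in its support, then
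$S\subseteq N\setminus N^h$ and $C=N^\ell\setminus S$.
\end{itemize}
\end{proposition}

\begin{remark}\label{rem}
All equilibria, essential or not, induce the same distribution over $(a,C)$.
This is Remark 1 in EGS, and the proof in the Appendix covers it as well.
\end{remark}

The key to the proof is that every platform $(\ell,C,S)$ that prevails in an
equilibrium satisfies
\[
C=N^\ell\setminus(S\cap R).
\]
The derivation never asks whether $S$ belongs to the left, the center or the
right. The identity shows at once that the center is always in power, so that
only the right-wing part of a narrative carries information. It also explains
why the problem is triangular. The record of a platform that excludes
$T\subseteq R$ is spoiled only by $\ell$-platforms that exclude all of $T$.
Frequencies can therefore be set one at a time, from larger excluded sets to
smaller ones, as in Section~\ref{sec:example}.

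\section{Related Literature}

The model and the result are due to EGS, who build on the treatment of
narratives as causal models in \citet{ES2020}. A later version of their paper
was published as \citet{EGS2025}. I have not checked its appendix, so all
comparisons here refer to the 2022 text. I know of no proof by other authors.

Several ingredients of the present proof come from EGS. They identify the
equilibrium payoff $qF(h,N)$. They observe that a prevailing $\ell$-platform
must agree with $(h,N^h)$ on the variables it names, that unnamed groups can be
recruited at no cost, and that the center is always in power. They obtain the
bound in part $(ii)$ from the denialist narrative. Their algorithm arrives at
recursion (\ref{recursion}) in the case without trembles.

The simplification lies in what is no longer needed. Identity (\ref{coalition})
and the relabeling replace the three-way case analysis and the subsequent
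elimination of centrist narratives in their Step 5. Fixing the mass of $h$ and
normalizing only at the end removes the unknown probability of $h$ from their
Steps 6 and 7, along with the pruning and layering of narratives and the
induction showing that all frequencies are proportional to that unknown. The
arguments by contradiction in their Step 4 disappear, because part $(ii)$
follows from the construction. In the other direction, EGS treat the limiting
payoff inequalities as sufficient for equilibrium. The example in
Section~\ref{sec:example} shows that this needs an argument, which Step 3 below
provides.

Two standard ideas are in the background. The system in Step 1 is a linear
complementarity problem with a unit triangular matrix, so its unique
solvability is an elementary case of the theory of \citet{STW1958} and
\citet{Murty1972}. I prove it directly. Solving a perturbed problem and letting
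the perturbation vanish is the method of \citet{Selten1975} and
\citet{Myerson1978}.

\section{Conclusion}

The characterization in EGS comes down to two facts. A coalition that promotes
the bad policy imitates the good-policy coalition on the groups its narrative
names, and recruits every other willing group. Its record is then damaged only
by coalitions that exclude at least the same groups. The first fact determines
which platforms can prevail. The second determines how often they do, with or
without trembles.

\bigskip\bigskip
\noindent{\LARGE Appendix: Proofs}\bigskip

\noindent\textbf{Proof of Proposition \ref{main} and Remark \ref{rem}}\medskip

\noindent Since $q$ multiplies all payoffs, set $q=1$. Let $H=F(h,N)$,
$\rho=H/F(\ell,N)$ and $\mathcal{T}=\{T\in\mathcal{S}\mid T\subseteq R\}$.
Define the platforms
\[
z_h=(h,N^h,\{0\}),\qquad z_T=(\ell,N^\ell\setminus T,T)\quad
\text{for }T\in\mathcal{T}.
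\]
Whenever the payoffs are defined, $z_h$ pays $H$, and any $(h,C,S)$ pays at
most $F(h,C)\leq H$. Formula (\ref{payoff}) involves only conditional
probabilities, so it extends to non-negative measures on platforms and is
unaffected by rescaling them. Let $\delta(z)$ be the unit mass on $z$. Sums
over $T$ and $T'$ run within $\mathcal{T}$.

\begin{step}\label{s1}
Let $\beta$ be a non-negative measure with $\beta(h)>0$. There is exactly one
measure $\mu=\beta+\sum_T w(T)\delta(z_T)$ with $w\geq0$ such that, for all
$T\in\mathcal{T}$,
\begin{equation}
U_\mu(z_T)\leq H,\quad\text{with equality if }w(T)>0. \label{complete}
\end{equation}
This measure, called the \emph{completion} of $\beta$, is continuous in
$\beta$.
\end{step}

\begin{proof}
The event $E_T$ of $z_T$ is that no group in $T$ is in power. It contains every
$h$-platform, and it contains $z_{T'}$ if and only if $T'\supseteq T$. Hence
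\[
U_\mu(z_T)=\frac{\beta(h)\,F(\ell,N^\ell\setminus T)}
{\beta(E_T)+\sum_{T'\supseteq T}w(T')}.
\]
So (\ref{complete}), together with $w(T)\geq0$, is equivalent to
\begin{equation}
w(T)=\max\Big\{0,\ \frac{\beta(h)\,F(\ell,N^\ell\setminus T)}{H}-\beta(E_T)
-\sum_{T'\supsetneq T}w(T')\Big\}. \label{recursion}
\end{equation}
By downward induction on $|T|$, this defines $w$ uniquely, as a continuous
function of $\beta$.
\end{proof}

Define $\sigma^\ast$ as the completion of $\delta(z_h)$, normalized to have
mass one. By construction it satisfies $(i)$, $(iii)$ and $\sigma^\ast(h)>0$.
Condition (\ref{complete}) for $T=\varnothing$ reads $\sigma^\ast(h)\leq\rho$.
If $\rho\geq1$, then (\ref{recursion}) gives $w=0$, because
$\beta(h)=\beta(E_T)=1$. Thus $(ii)$ holds as well.

\begin{step}\label{s2}
Every equilibrium $\sigma$ induces the same distribution over $(a,C)$ as
$\sigma^\ast$. If $\sigma$ is essential, then $\sigma=\sigma^\ast$.
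\end{step}

\begin{proof}
A platform in $\Supp(\sigma)$ is eventually a maximizer along the approximating
sequence of $\varepsilon$-equilibria, where $z_h$ pays $H$. At $\sigma$, it
therefore pays at least $H$, and at least as much as any platform whose payoff
is defined. A positive payoff requires $\sigma(h)>0$. Any $(h,C,S)$ in the
support pays at most $F(h,C)\leq H$, so it has $C=N^h$ and pays exactly $H$.
Hence all platforms in the support pay $H$, and no defined payoff exceeds $H$.

Let $(\ell,C,S)\in\Supp(\sigma)$. Its payoff is positive, so
$x_S(\ell,C)=x_S(h,N^h)$. That is, $0\notin S$ and $C\cap S=N^h\cap S$. Also
$C\supseteq N^\ell\setminus S$, since adding a missing group from this set
would raise $F(\ell,C)$ without changing the event. Thus a group in $N^\ell$ is
outside $C$ exactly when it is in $S$ but not in $N^h$:
\begin{equation}
C=N^\ell\setminus T,\qquad\text{where }T=S\cap R. \label{coalition}
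\end{equation}
Since $T$ is $S$ or $\varnothing$, it belongs to $\mathcal{T}$. By
(\ref{coalition}), every coalition in the support contains $M$. The set
$S\setminus T=N^h\cap S=C\cap S$ lies in $N^h\cap N^\ell=M$, so conditioning on
it is vacuous. Therefore $z_T=(\ell,C,T)$ also pays $H$.

Now relabel each such $(\ell,C,S)$ as $z_T$, and each $h$-platform in the
support as $z_h$. The resulting distribution $\sigma'$ has the same
distribution over $(a,C)$ as $\sigma$, so $U_{\sigma'}=U_\sigma$. Hence
$\sigma'/\sigma(h)$ satisfies (\ref{complete}) with $\beta=\delta(z_h)$, and
Step~\ref{s1} gives $\sigma'=\sigma^\ast$. If $\sigma$ is essential, no label
has changed, because by Definition~\ref{def:essential} a changed label would
pay strictly less than $H$. In that case $\sigma=\sigma^\ast$.
\end{proof}

\begin{step}\label{s3}
$\sigma^\ast$ is an essential equilibrium.
\end{step}

\begin{proof}
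Take a full-support distribution $\tau$, and let $\sigma_\varepsilon$ be the
normalized completion of $\delta(z_h)+\varepsilon\tau$. By Step~\ref{s1},
$\sigma_\varepsilon\rightarrow\sigma^\ast$ as $\varepsilon\rightarrow0$. The
completion has mass at least one, so a platform with probability above
$\varepsilon$ is either $z_h$ or some $z_T$ with $w(T)>0$. All of these pay
$H$. Thus $\sigma^\ast$ is an equilibrium if we can choose $\tau$ so that no
$\ell$-platform pays more than $H$ under $\sigma_\varepsilon$. If $\rho\geq1$,
any $\tau$ will do.

Suppose $\rho<1$. Partition the platforms into \textit{blocks} according to
$B=C\cap M$. Each block contains both policies, with the coalitions $L\cup B$
and $R\cup B$. We can therefore choose a full-support $\tau$ that gives $h$
conditional probability $\rho$ in every block. Since $z_h$ and all the $z_T$
lie in the block $B=M$, this conditional probability is still $\rho$ under
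$\sigma_\varepsilon$ in every other block. Condition (\ref{complete}) for
$T=\varnothing$ gives $\sigma_\varepsilon(h)\leq\rho$. So the conditional
probability of $h$ is at most $\rho$ in the block $B=M$, and hence in any union
of blocks.

Consider any $(\ell,C,S)$. If $0\in S$, it pays zero. If $S\subseteq R$, then
either $C$ meets $S$ and it pays zero, or it has the event of $z_S$ and a
weakly smaller coalition, so it pays at most $H$. Otherwise $S\subseteq N^h$.
Conditioning on $x_{S\cap M}$ selects a union of blocks, and requiring
$S\cap L$ to be out of power removes only $h$-platforms from it. The payoff is
therefore at most $\rho F(\ell,N)=H$. This proves that $\sigma^\ast$ is an
equilibrium.

Finally, Definition~\ref{def:essential} asks nothing of $z_h$. Any $z_T$ in
$\Supp(\sigma^\ast)$ pays $H$, and would pay zero with the true narrative. With
a narrative $T'\subsetneq T$, it would have the event of $z_{T'}$ and a
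strictly smaller coalition. It would then pay strictly less than
$U_{\sigma^\ast}(z_{T'})$, which lies in $(0,H]$. Hence $\sigma^\ast$ is
essential.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Eliaz, Galperti and Spiegler(2022)]{EGS2022}
Eliaz, K., S. Galperti, and R. Spiegler (2022): ``False Narratives and
Political Mobilization,'' arXiv:2206.12621.

\bibitem[Eliaz, Galperti and Spiegler(2025)]{EGS2025}
Eliaz, K., S. Galperti, and R. Spiegler (2025): ``False Narratives and
Political Mobilization,'' \textit{Journal of the European Economic
Association}, 983--1027, doi:10.1093/jeea/jvae047.

\bibitem[Eliaz and Spiegler(2020)]{ES2020}
Eliaz, K. and R. Spiegler (2020): ``A Model of Competing Narratives,''
\textit{American Economic Review}, 110, 3786--3816.

\bibitem[Murty(1972)]{Murty1972}
Murty, K. G. (1972): ``On the Number of Solutions to the Complementarity
Problem and Spanning Properties of Complementary Cones,'' \textit{Linear
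Algebra and Its Applications}, 5, 65--108.

\bibitem[Myerson(1978)]{Myerson1978}
Myerson, R. B. (1978): ``Refinements of the Nash Equilibrium Concept,''
\textit{International Journal of Game Theory}, 7, 73--80.

\bibitem[Samelson, Thrall and Wesler(1958)]{STW1958}
Samelson, H., R. M. Thrall, and O. Wesler (1958): ``A Partition Theorem for
Euclidean $n$-Space,'' \textit{Proceedings of the American Mathematical
Society}, 9, 805--807.

\bibitem[Selten(1975)]{Selten1975}
Selten, R. (1975): ``Reexamination of the Perfectness Concept for Equilibrium
Points in Extensive Games,'' \textit{International Journal of Game Theory}, 4,
25--55.

\end{thebibliography}

\end{document}
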